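\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\W}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\step}[2]{\noindent{\bf Step #1:} {\it #2.}}

\begin{document}

\title[A short proof of infinite cascades for the half-wave equation]{A short proof of infinite cascades for the defocusing cubic half-wave equation on the torus}
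\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B40, 35Q55}
\keywords{Half-wave equation, growth of Sobolev norms, Blaschke products, averaging, backward integration}

\begin{abstract}
Xi Chen recently found a family of solutions of the defocusing cubic half-wave equation on the circle with exponentially growing $H^s$ norms, $1/2<s<3/2$. We give a short self-contained proof of this theorem, for the whole family and with the same error bounds, asymptotics and conservation laws. Uniqueness is obtained in a larger class. The moving coordinates and the normal form of the original proof are replaced by one integration by parts in time and two scalar differential equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The equation}

We study the long-time behavior of the defocusing cubic half-wave equation
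\begin{equation}
\label{halfwave}
i\pa_tu=|D|u+|u|^2u,\qquad t\in\R,\quad x\in\T:=\R/2\pi\Z,
\end{equation}
where $|D|$ multiplies the Fourier coefficient $\hat u(n)$ by $|n|$. The circle carries the measure $\frac{dx}{2\pi}$. With $\la n\ra:=(1+n^2)^{\frac12}$, the norms of $H^s$ and of the Wiener algebra $\W$ are given by $\|f\|_{H^s}^2:=\sum_n\la n\ra^{2s}|\hat f(n)|^2$ and $\|f\|_\W:=\sum_n|\hat f(n)|$.

The only result on \eqref{halfwave} that we take from the literature is its Cauchy theory \cite[Section 1 and Proposition 1]{GeGr2012}. Each datum in $H^{\frac12}$ generates a unique solution in $\mathcal C(\R,H^{\frac12})$. This solution lies in $\mathcal C(\R,H^s)$ if the datum is in $H^s$, $s>\frac12$, and it conserves
$$M(u):=\|u\|_{L^2}^2,\qquad P(u):=\sum_nn|\hat u(n)|^2,\qquad E(u):=\frac12\sum_n|n||\hat u(n)|^2+\frac14\|u\|_{L^4}^4.$$

\subsection{Growth of Sobolev norms and the Szeg\H{o} equation}

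An infinite cascade is an orbit which is unbounded in a Sobolev space above the energy space. The search for such orbits goes back to a question of Bourgain \cite{Bo2000} on the cubic Schr\"odinger equation. For that equation, see \cite{CKSTT2010} for large growth in finite time on $\T^2$, \cite{HPTV} for cascades on $\R\times\T^d$, and the recent preprint \cite{ChNLS} for cascades on $\T^2$.

G\'erard and Grellier showed that small solutions of \eqref{halfwave} whose data have nonnegative frequencies follow the integrable cubic Szeg\H{o} equation for a long time \cite{GeGr2010,GeGr2012}, and they asked whether \eqref{halfwave} has unbounded orbits \cite{GeGr2017}. Xu found explicit, exponentially growing solutions of a linear perturbation of the Szeg\H{o} equation \cite{Xu2014}, and composed them with Blaschke products \cite[Section 6]{Xu2015}. Chen \cite{Ch} answered the question of G\'erard and Grellier by showing that Xu's trajectories, once modulated by a plane wave of negative frequency, are the asymptotic profiles of exact solutions of \eqref{halfwave}. The cascades on the line in \cite{ChLine} come from a different mechanism. The proof in \cite{Ch} is the only one we know on the circle, and our purpose is to simplify it.

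\subsection{Statement of the results}

We begin with a special case, which is \cite[Theorem 1.1]{Ch}.

\begin{theorem}[Cascades of arbitrary mass]
\label{thmallmass}
Given $M_0>0$, equation \eqref{halfwave} has a solution $u\in\bigcap_{r<\frac32}\mathcal C(\R,H^r)$ of mass $M_0$, momentum $2$ and energy $(1+\frac{M_0}2)^2$ such that, for $\frac12<s<\frac32$ and $t\to+\infty$,
$$\|u(t)\|_{H^s}=\sqrt{(M_0+2)\Gamma(2s+1)}\,\Big(\frac{4M_0}{M_0+2}\Big)^{\frac12-s}e^{(2s-1)\sqrt{2M_0}\,t}\,(1+o(1)).$$
\end{theorem}

\noindent{\it The profiles}. Fix integers $1\leq K\leq N$ and numbers $M,Q>0$ with $|\sqrt{2K}-\sqrt Q|<\sqrt M<\sqrt{2K}+\sqrt Q$. Define $\omega$, $\vartheta\in(0,\pi)$ and $\Lambda$ by
\begin{equation}
\label{deftheta}
\omega:=\sqrt{2KQ},\qquad M=2K+Q-2\omega\cos\vartheta,\qquad \Lambda:=2\omega\sin\vartheta,
\end{equation}
and set
$$p(t):=\cos\vartheta-i\sin\vartheta\tanh\frac{\Lambda t}2,\qquad \lambda(t):=1-|p(t)|^2=\frac{\sin^2\vartheta}{\cosh^2\frac{\Lambda t}2},\qquad \ell(t):=1+|\log\lambda(t)|.$$
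Fix also a Blaschke product of degree $J\geq1$ with $B(0)=0$, that is,
$$B(z)=e^{i\theta_0}\prod_{j=1}^J\frac{z-\beta_j}{1-\overline{\beta_j}z},\qquad \theta_0\in\R,\quad |\beta_j|<1,\quad \beta_1=0.$$
On the unit circle we have $|B|=1$ and, by logarithmic differentiation,
\begin{equation}
\label{boundaryB}
\frac{\zeta B'(\zeta)}{B(\zeta)}=\sum_{j=1}^J\frac{1-|\beta_j|^2}{|\zeta-\beta_j|^2}=|B'(\zeta)|>0.
\end{equation}
Hence $B$ takes the value $e^{i\vartheta}$ at $J$ distinct points $\zeta_1,\dots,\zeta_J$ of the circle. The profile $U$ is defined by
$$\Theta:=\frac{B-\bar p}{1-pB},\qquad A:=\sqrt{2K}+\sqrt Q\,\Theta,\qquad U(t,x):=e^{-iKx-i(M+K)t}A\big(t,e^{iN(x-t)}\big).$$
The following statement is the main theorem of \cite{Ch}, Theorem 1.2 there, with a stronger last item.

\begin{theorem}[Concentrating solutions]
\label{thmmain}
For all $K,N,M,Q,B$ as above, equation \eqref{halfwave} has a solution $u\in\bigcap_{r<\frac32}\mathcal C(\R,H^r)$ with Fourier support in $-K+N\Z$ for which the following holds.
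\begin{enumerate}
\item {\rm(}Approximation{\rm).} If $\frac12<s<\frac32$ and $t\geq0$, then
\begin{equation}
\label{approx}
\|u(t)-U(t)\|_\W\lesssim\lambda(t)\ell(t),\qquad \|u(t)-U(t)\|_{H^s}\lesssim_s\lambda(t)^{\frac32-s}\ell(t).
\end{equation}
\item {\rm(}Growth{\rm).} If $\frac12<s<\frac32$ and $t\to+\infty$, then
\begin{equation}
\label{growth}
\|u(t)\|_{H^s}=N^s\Big(Q\,\Gamma(2s+1)\sum_{j=1}^J|B'(\zeta_j)|^{2s-1}\Big)^{\frac12}(4\sin^2\vartheta)^{\frac12-s}e^{(s-\frac12)\Lambda t}\,(1+o(1)).
\end{equation}
\item {\rm(}Conservation laws{\rm).} The triple $(M(u),P(u),E(u))$ equals
\begin{equation}
\label{invariants}
\Big(M,\ NJQ-KM,\ \frac{NJQ+KM}2+\frac{M^2}4\Big).
\end{equation}
\item {\rm(}Uniqueness{\rm).} Let $\tilde u\in\mathcal C(\R,H^r)$, $r>\frac12$, be a solution with Fourier support in $-K+N\Z$. If $\|\tilde u(t)-U(t)\|_\W=O(e^{-\delta t})$ as $t\to+\infty$ for some $\delta>0$, then $\tilde u=u$.
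\end{enumerate}
\end{theorem}

\subsection{Comments on the results}\mbox{}

\smallskip
\noindent 1. {\it What comes from earlier work}. The profiles are those of Xu. From \cite{Ch} we keep the co-moving variables, the identities \eqref{riccati}, the weighted norm \eqref{defnorm}, the correction $h$ of Section \ref{secbackward}, and the observation that the factor $\Theta^2$ cancels the potential in the linearized equation. The $2\times2$ matrices of Lemma \ref{lemplane} and the exponents $0,\Lambda$ in Lemma \ref{lemmoments} also appear there. As in \cite{Ch}, we integrate backwards from infinity, in the tradition of \cite{Merle}. Identity \eqref{crofoot} is an operator form of the Crofoot transform \cite{Cr1994}, and $\psi\mapsto B\bar\psi$ is the usual conjugation of a model space \cite{GMR2016}. All that we use from these sources is proved below.

\smallskip
\noindent 2. {\it What is simpler}. The difficulty of the theorem lies in the linearized flow at $A$. In \cite{Ch}, the motion and the interactions of the $J$ peaks of $A$ are estimated (Lemma 2.5), the equation is rewritten in a moving basis built from these peaks (Lemma 3.3 and Proposition 3.4), a limiting system of real dimension $4J+2$ is triangularized (Lemma 3.5), and the nonlinear equation is conjugated by a normal form transformation (Lemma 3.7 and Proposition 3.8). We need none of these steps. We prove an a priori bound for the linear equation alone, on intervals of fixed length, where errors only have to be $o(1)$. The nonlinear problem is then solved without any change of coordinates.

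\smallskip
\noindent 3. {\it Scope}. In \cite{Ch}, uniqueness is proved among the $H^1$ solutions with the same Fourier support which obey both bounds \eqref{approx} with $s=1$. Item (4) contains this statement. We do not revisit the complementary results \cite[Theorems 1.3 and 1.4]{Ch} on the endpoint $s=\frac32$ and on defect measures.

\subsection{Strategy of the proof}

Let $\eps$ solve the linearized equation at $A$. The aim is to show that $\eps$ grows subexponentially in $\W$ backwards in time.

\smallskip
\step{1}{Comparison with a plane wave} After its positive modes are twisted by $\bar\Theta^2$, the function $\eps$ solves the linearized equation at a plane wave, up to terms which average out in time. This equation has constant coefficients, and its solutions grow at most linearly.

\smallskip
\step{2}{Two moments} The twist discards finitely many pairs of scalar products $(\eps|\phi)$, $(\eps|\Theta\phi)$. For suitable $\phi$, each pair solves the same triangular system of two equations, whatever $B$ is, with a source controlled by Step 1.

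\smallskip
\step{3}{Backward integration} After one explicit correction, the profile solves the equation up to $O(\lambda\ell)$, and the contraction principle gives the solution.

\smallskip
Section \ref{secprofile} collects the properties of the profile. Steps 1 and 2 occupy Section \ref{seclinear}, and Step 3 is Section \ref{secbackward}.

\medskip
\noindent{\bf Notations}. Functions of $z$ are viewed as functions of $y\in\T$ through $z=e^{iy}$. In particular $|\Theta|=1$. We write $(f|g):=\int_\T f\bar g\,\frac{dy}{2\pi}$, and $\Pi$ is the projection onto the \emph{strictly positive} modes. We call $f$ analytic if $\hat f(n)=0$ for $n<0$, and antianalytic if $\Pi f=0$. Implicit constants may depend on $K,N,M,Q,B,s$, but not on time. We use freely that, for $t\geq0$,
$$\lambda=4\sin^2\vartheta\,e^{-\Lambda t}(1+e^{-\Lambda t})^{-2},\qquad p'=-i\omega\lambda,\qquad p+\bar p=2\cos\vartheta,\qquad p=e^{-i\vartheta}+O(\lambda),$$
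so that $\lambda\ell$ is comparable to $\la t\ra e^{-\Lambda t}$.

\section{The explicit concentrating profiles}
\label{secprofile}

In this section we derive the equation for the difference between the solution and the profile, and we compute the Fourier coefficients of the profile.

\subsection{Co-moving variables}

A function with Fourier support in $-K+N\Z$ can be written as
\begin{equation}
\label{comoving}
u(t,x)=e^{-iKx-i(M+K)t}\,v\big(t,N(x-t)\big),\qquad v=A+\eps.
\end{equation}
Since $\hat u(t,Nn-K)=e^{-i(M+K+Nn)t}\hat v(t,n)$, the map $v\mapsto u$ preserves the $\W$ norm, and the $H^s$ norms up to constants. Let $L$ be the Fourier multiplier with symbol $L_n:=|Nn-K|-(Nn-K)$. Because $K\leq N$,
\begin{equation}
\label{symbolL}
L_n=0\quad\mbox{for }n\geq1,\qquad L_n=2K+2N|n|\quad\mbox{for }n\leq0.
\end{equation}
From the definition of $\Theta$,
\begin{equation}
\label{defF}
F:=\Theta+\bar p=\frac{\lambda B}{1-pB},\qquad 1+p\Theta=\frac{\lambda}{1-pB}.
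\end{equation}
As $B(0)=0$, the function $F$ has only strictly positive modes.

\begin{lemma}[Equation of the error]
\label{lemerror}
The potential $V:=|A|^2-M$ satisfies
\begin{equation}
\label{riccati}
V=\omega(\Theta+2\cos\vartheta+\bar\Theta)=\omega(F+\bar F),\qquad i\pa_t\Theta=V\Theta.
\end{equation}
The function \eqref{comoving} solves \eqref{halfwave} if and only if
\begin{equation}
\label{eqeps}
i\pa_t\eps=\cL\eps+2K\sqrt Q\,\bar F+\cN(\eps),
\end{equation}
where
$$\cL\eps:=(L+M-2K+2V)\eps+A^2\bar\eps,\qquad \cN(\eps):=2A|\eps|^2+\bar A\eps^2+|\eps|^2\eps.$$
\end{lemma}

\begin{proof}
The formula for $V$ follows from $|\Theta|=1$ and \eqref{deftheta}. By $p'=-i\omega\lambda$ and \eqref{defF},
$$i\pa_t\Theta=\omega\lambda\,\frac{1+B\Theta}{1-pB}=\omega\big(1+p\Theta+(\Theta+\bar p)\Theta\big)=V\Theta.$$
Mode by mode, \eqref{halfwave} is equivalent to $i\pa_tv=(L-2K)v+(|v|^2-M)v$. At $v=A$, the two terms on the right are $-2K\sqrt Q\,F$ and $VA=2K\sqrt Q\,(F+\bar F)+i\pa_tA$. Expanding around $A$ gives \eqref{eqeps}.
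\end{proof}

\subsection{Fourier coefficients and norms}

We call \emph{symbol} a function $\varpi=q(\Theta)$, where $q$ is a Laurent polynomial with constant coefficients. We say that it is \emph{concentrated} if $q(-e^{i\vartheta})=0$. For instance, $V$ is concentrated.

\begin{lemma}[Size of the profiles]
\label{lemprofile}
There is $T_0\geq1$ with the following properties.
\begin{enumerate}
\item {\rm(}Coefficients{\rm).} For $t\geq T_0$, the Fourier coefficients of $(1-pB)^{-1}$ are uniformly bounded. For each concentrated symbol $\varpi$ there is $\kappa>0$ such that
\begin{equation}
\label{envelope}
|\hat\varpi(t,n)|+|\pa_t\hat\varpi(t,n)|\lesssim_\varpi\lambda e^{-\kappa\lambda|n|},\qquad t\geq T_0,\quad n\in\Z.
\end{equation}
\item {\rm(}Sobolev norms{\rm).} For $s>\frac12$, formula \eqref{growth} holds with $U$ in place of $u$.
\item {\rm(}Conservation laws{\rm).} As $t\to+\infty$, the triple $(M(U),P(U),E(U))$ tends to \eqref{invariants}.
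\end{enumerate}
\end{lemma}

\begin{proof}
\step{1}{Coefficients} For large $t$, the inverse function theorem gives $J$ simple roots $z_j\to\zeta_j$ of $B(z)=1/p$. There are no others, since $B$ has degree $J$. As $B(\infty)=\infty$, partial fractions and \eqref{boundaryB} give
$$\frac1{1-pB(z)}=\sum_{j=1}^J\frac{d_j}{1-p_jz},\qquad p_j:=\frac1{z_j},\qquad d_j:=\frac{B(z_j)}{z_jB'(z_j)}\to\frac1{|B'(\zeta_j)|}.$$
On the circle, $\log|B|$ vanishes and has radial derivative $|B'|$, by \eqref{boundaryB}. Therefore $\log|p|=(|B'(\zeta_j)|+o(1))\log|p_j|$. Since $F=\frac\lambda p\big(\frac1{1-pB}-1\big)$, we obtain
\begin{equation}
\label{coeffF}
1-|p_j|^2=\frac{\lambda\,(1+o(1))}{|B'(\zeta_j)|},\qquad \hat F(n)=\frac\lambda p\sum_{j=1}^Jd_jp_j^n\quad(n\geq1).
\end{equation}
This proves the first claim. It also shows that the coefficients of $\Theta+e^{i\vartheta}=F+(e^{i\vartheta}-\bar p)$ are $O(\lambda e^{-\kappa\lambda|n|})$. Such a bound is preserved by conjugation, and by products if $\kappa$ is halved. It thus holds for every concentrated symbol, which is a polynomial without constant term in $\Theta+e^{i\vartheta}$ and its conjugate. Finally, $\pa_tq(\Theta)=-iV\Theta q'(\Theta)$ is itself a concentrated symbol.

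\step{2}{Sobolev norms} By the binomial series,
$$\sum_{n\geq0}\binom{n+2s}{n}\Big|\sum_jd_jp_j^n\Big|^2=\sum_{j,k}\frac{d_j\overline{d_k}}{(1-p_j\overline{p_k})^{2s+1}}=\lambda^{-2s-1}\sum_j|B'(\zeta_j)|^{2s-1}\,(1+o(1)),$$
because the terms $j\neq k$ stay bounded. Now $\|U\|_{H^s}^2=Q\sum_{n\geq1}\la Nn-K\ra^{2s}|\hat F(n)|^2+O(1)$, and $\la Nn-K\ra^{2s}/\binom{n+2s}n\to N^{2s}\Gamma(2s+1)$ as $n\to+\infty$. Any fixed finite set of modes contributes $O(1)=o(\lambda^{1-2s})$. Hence \eqref{coeffF} gives
$$\|U\|_{H^s}^2=N^{2s}Q\,\Gamma(2s+1)\sum_j|B'(\zeta_j)|^{2s-1}\lambda^{1-2s}(1+o(1)),$$
which is item (2).

\step{3}{Conservation laws} Since $V$ has mean zero, $M(U)=\|A\|_{L^2}^2=M$. The sum $\sum_nn|\hat\Theta(n)|^2=(-i\pa_y\Theta|\Theta)$ is the winding number $J$ of $\Theta$, so $P(U)=NJQ-KM$. The only negative mode of $U$ is $-K$, hence
$$E(U)=\tfrac12P(U)+K|\hat A(0)|^2+\tfrac14\big(M^2+\|V\|_{L^2}^2\big).$$
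Here $|\hat A(0)|^2=|\sqrt{2K}-\sqrt Q\,\bar p|^2\to M$, and $\|V\|_{L^2}\to0$ by \eqref{envelope}.
\end{proof}

\section{The linearized flow}
\label{seclinear}

This section contains the main estimate, Proposition \ref{propbackward}. We state it first, and we then prove it by means of four lemmas.

\subsection{The backward estimate}

Fix $s\geq0$, let $\gamma:=\max(s-\frac12,0)\Lambda$, and equip $\W\cap H^s$ with the norms
\begin{equation}
\label{defnorm}
\|f\|_t:=\|f\|_\W+e^{-\gamma t}\|f\|_{H^s},\qquad t\geq T_0.
\end{equation}
They are invariant under conjugation, and they are monotone functions of the moduli $|\hat f(n)|$. Moreover,
\begin{equation}
\label{algebra}
\|fg\|_t\lesssim\|f\|_t\|g\|_t,\qquad \|f\|_\tau\leq\|f\|_t\leq e^{\gamma(\tau-t)}\|f\|_\tau\quad(t\leq\tau),
\end{equation}
where the first bound follows from $\la n\ra^s\lesssim\la n-m\ra^s+\la m\ra^s$ and Young's inequality. The function with coefficients $\lambda e^{-\kappa\lambda|n|}$ has norm $O(1+e^{-\gamma t}\lambda^{\frac12-s})=O(1)$. By \eqref{envelope}, every symbol $\varpi$ therefore satisfies $\|\varpi(t)\|_\tau\lesssim_\varpi1$ for $T_0\leq t\leq\tau$.

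Thus $\cL$ is a bounded real-linear perturbation of $L$, and $e^{-itL}$ is a strongly continuous group of isometries. It follows that $i\pa_t\eps=\cL\eps$ has a strongly continuous real-linear propagator $S(t,\tau):\eps(\tau)\mapsto\eps(t)$ on $\W\cap H^s$, and Gronwall's lemma gives
\begin{equation}
\label{crude}
\|S(t,\tau)f\|_\tau\leq e^{C(\tau-t)}\|f\|_\tau,\qquad T_0\leq t\leq\tau.
\end{equation}

\begin{proposition}[Backward estimate]
\label{propbackward}
For every $\delta>0$,
$$\|S(t,\tau)f\|_t\lesssim_\delta e^{(\gamma+\delta)(\tau-t)}\|f\|_\tau,\qquad T_0\leq t\leq\tau.$$
\end{proposition}

For the proof we fix a length $T\geq1$ and work on $I:=[\tau-T,\tau]\subset[T_0,+\infty)$, with the single norm $\|\cdot\|:=\|\cdot\|_\tau$. In the rest of this section,
\begin{equation}
\label{window}
i\pa_t\eps=\cL\eps\quad\mbox{on }I,\qquad \|\eps(\tau)\|\leq1,
\end{equation}
so that $\|\eps(t)\|\lesssim_T1$ on $I$ by \eqref{crude}. Constants are independent of $T$ unless $T$ appears as a subscript. We write $o(1)$ for a quantity which tends to zero as $\tau\to+\infty$ with $T$ fixed, uniformly in $t\in I$ and in $\eps$ satisfying \eqref{window}.

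\subsection{Comparison with a plane wave}

The value of $A$ at $\Theta=-e^{i\vartheta}$ is $c:=\sqrt{2K}-\sqrt Q\,e^{i\vartheta}$, and $|c|^2=M$. Replacing $A$ by $c$ in $\cL$ gives
$$\cL_\infty w:=(L+M-2K)w+c^2\bar w.$$

\begin{lemma}[The plane wave]
\label{lemplane}
The flow of $i\pa_tw=\cL_\infty w$ at time $t\in\R$ has operator norm $O(\la t\ra)$ for $\|\cdot\|$.
\end{lemma}

\begin{proof}
For $n\geq0$, the flow multiplies the vector $(\hat w(n),\overline{\hat w(-n)})$ by $e^{-it(L_n-L_{-n})/2}e^{-itH_n}$, where
$$H_n:=\begin{pmatrix}\mu_n&c^2\\-\bar c^2&-\mu_n\end{pmatrix},\qquad \mu_0:=M,\qquad \mu_n:=M+Nn-K\geq M\quad(n\geq1).$$
We have $H_n^2=\nu_n^2$ with $\nu_n:=(\mu_n^2-M^2)^{\frac12}$, and $|H_n|\leq\mu_n+M\leq\nu_n+2M$. Hence $e^{-itH_n}=\cos(\nu_nt)-i\frac{\sin(\nu_nt)}{\nu_n}H_n$ has norm at most $2+2M|t|$. When $\nu_n=0$, the quotient is read as $t$.
\end{proof}

Let $G:=e^{2i\vartheta}\bar\Theta^2$, so that $G-1$ is concentrated, and let
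\begin{equation}
\label{defw}
w:=\Pi(G\eps)+(1-\Pi)\eps.
\end{equation}

\begin{lemma}[Averaging]
\label{lemaveraging}
On $I$ we have $\|w(t)\|\lesssim T+o(1)$.
\end{lemma}

\begin{proof}
\step{1}{The equation of $w$} By \eqref{riccati}, $i\pa_tG=-2VG$, so that
$$i\pa_t(G\eps)=GL\eps+(M-2K)G\eps+GA^2\bar\eps.$$
Both $G$ and $L\eps$ are antianalytic, hence $\Pi(GL\eps)=0$. Moreover $\bar w=\bar\eps+\overline{\Pi((G-1)\eps)}$. It follows that $i\pa_tw=\cL_\infty w+R$, with
\begin{equation}
\label{defR}
R:=\Pi\big((GA^2-c^2)\bar\eps\big)+(1-\Pi)\big(2V\eps+(A^2-c^2)\bar\eps\big)-c^2\,\overline{\Pi\big((G-1)\eps\big)}.
\end{equation}
Each term is a projection of $\varpi\eps$ or $\varpi\bar\eps$, where $\varpi$ is a concentrated symbol. Only the first term has positive modes, and its symbol $GA^2-c^2=e^{2i\vartheta}(\sqrt{2K}\,\bar\Theta+\sqrt Q)^2-c^2$ is antianalytic.

\step{2}{The remainder averages out} We claim that
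$$r(t):=i\int_t^\tau e^{i(\sigma-t)L}R(\sigma)\,d\sigma\qquad\mbox{satisfies}\qquad\|r(t)\|=o(1).$$
Let $\eta(\sigma):=e^{i\sigma L}\eps(\sigma)$. Since $\cL-L$ is bounded, $\|\eta\|+\|\pa_\sigma\eta\|\lesssim_T1$ on $I$. Up to a unimodular factor, each term of \eqref{defR} contributes to $\hat r(t,n)$, for $n$ in the range of its projection, the sum
$$\sum_{m\in\Z}\int_t^\tau e^{i\sigma\Omega}\,\hat\varpi(\sigma,n-m)\hat f(\sigma,m)\,d\sigma.$$
Here $(f,\Omega)=(\eta,L_n-L_m)$ for the term $2V\eps$, and $(f,\Omega)=(\bar\eta,L_n+L_{-m})$ for the others. In every nonzero summand,
$$|\Omega|\geq\min(|n|,|n-m|).$$
This follows from \eqref{symbolL}. In the first term of \eqref{defR} we have $m\geq n\geq1$, so $\Omega=L_{-m}\geq n$. In the other terms $n\leq0$, so $\Omega\geq L_n\geq|n|$, except for $2V\eps$ with $m\leq0$, where $|\Omega|=2N|n-m|$.

Fix $\rho\geq1$. Since $|\hat\varpi|\lesssim\lambda$, the summands with $|n|\leq\rho$ or $|n-m|\leq\rho$ contribute at most $C_\rho\int_I\lambda\|f\|\,d\sigma=o(1)$ to $\|r(t)\|$. In the other summands $|\Omega|\geq\rho$, and we integrate by parts in $\sigma$. By \eqref{envelope}, the boundary terms and the new integrand, summed over $m$, are bounded by $C\rho^{-1}$ times the convolution of $\lambda e^{-\kappa\lambda|\cdot|}$ with $|\hat f|+|\pa_\sigma\hat f|$. By \eqref{algebra}, they contribute $O_T(\rho^{-1})$. The claim follows by letting $\tau\to+\infty$ and then $\rho\to+\infty$.

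\step{3}{Conclusion} We have $i\pa_tr=Lr+R$ and $r(\tau)=0$. Therefore
$$i\pa_t(w-r)=\cL_\infty(w-r)+(\cL_\infty-L)r,\qquad \|(w-r)(\tau)\|\lesssim1.$$
Since $\cL_\infty-L$ is bounded, Duhamel's formula and Lemma \ref{lemplane} finish the proof.
\end{proof}

\subsection{Two scalar equations}

A \emph{test function} is a smooth analytic function $\psi$ on $\T$, independent of time, such that $\psi=B\bar\psi$. Its \emph{moments} are
$$m_k(t):=(\eps\,|\,\Theta^k\phi),\qquad \phi:=\frac{\psi}{1-pB},\qquad k\in\Z.$$

\begin{lemma}[Moments]
\label{lemmoments}
For each test function $\psi$, we have $|m_0(t)|+|m_1(t)|\lesssim_\psi T^3+o(1)$ on $I$.
\end{lemma}

\begin{proof}
\step{1}{The equations} For fixed $k$, the function $\Theta^k\psi$ is bounded in $\W$. By Lemma \ref{lemprofile}, item (1), $\Theta^k\phi$ then has bounded Fourier coefficients, and so
\begin{equation}
\label{pairing}
|(f|\Theta^k\phi)|\lesssim_{k,\psi}\|f\|_\W.
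\end{equation}
Since $\bar\phi=\psi/(B-\bar p)$ and $p'=-i\omega\lambda$,
$$\bar\phi=\bar\Theta\phi,\qquad i\pa_t\phi=\omega F\phi=\omega(\Theta+\bar p)\phi.$$
The first identity gives $(\Theta^j\bar\eps\,|\,\Theta^k\phi)=\overline{m_{j-k-1}}$. We insert these facts, \eqref{riccati} and $A^2=2K+2\omega\Theta+Q\Theta^2$ into $im_k'=(\cL\eps\,|\,\Theta^k\phi)-(\eps\,|\,i\pa_t(\Theta^k\phi))$, and we find
\begin{align*}
im_k'={}&(\eps\,|\,L(\Theta^k\phi))+(M-2K)m_k+(2-k)\,\omega\,(m_{k-1}+2\cos\vartheta\,m_k+m_{k+1})\\
&-\omega(m_{k+1}+pm_k)+2K\,\overline{m_{-1-k}}+2\omega\,\overline{m_{-k}}+Q\,\overline{m_{1-k}}.
\end{align*}
We take $k=0$ and $k=1$. For $k=1$, the two terms containing $m_2$ cancel. The functions $L(\Theta^k\phi)$ are bounded constants, and $\Theta^{-1}\phi=\bar\phi$ and $\Theta^{-2}\phi=\overline{\Theta\phi}$ are antianalytic. Since $\eps$ and $w$ have the same nonpositive modes, the first term, $m_{-1}$ and $m_{-2}$ are all $O(\|w\|)$, by \eqref{pairing}. Using $M-2K=Q-\omega(p+\bar p)$, we are left with
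\begin{align*}
im_0'&=(Q+\omega\bar p)m_0+\omega m_1+2\omega\,\overline{m_0}+Q\,\overline{m_1}+O(\|w\|),\\
im_1'&=(Q-\omega p)m_1+\omega m_0+Q\,\overline{m_0}+O(\|w\|).
\end{align*}
In the unknowns $a:=m_0+\overline{m_1}$ and $b:=\overline{m_1}$, this system is triangular:
\begin{equation}
\label{scalar}
ia'=\omega(\bar pa+\bar a)+O(\|w\|),\qquad ib'=\omega(\bar pb+\bar b)-Qa-\omega\bar a+O(\|w\|).
\end{equation}

\step{2}{Integration} By \eqref{pairing}, $a$ and $b$ are $O(1)$ at time $\tau$ and $O_T(1)$ on $I$. We may thus replace $\bar p$ by $e^{i\vartheta}$ in \eqref{scalar}, at the cost of $o(1)$. The real-linear map $\xi\mapsto-i\omega(e^{i\vartheta}\xi+\bar\xi)$ of $\C$ has trace $2\omega\sin\vartheta=\Lambda$ and determinant $0$. Its eigenvalues are $0$ and $\Lambda>0$, so its flow is bounded for negative times. Duhamel's formula and Lemma \ref{lemaveraging} give first $|a|\lesssim T^2+o(1)$, and then $|b|\lesssim T^3+o(1)$.
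\end{proof}

\subsection{Proof of the backward estimate}

It remains to recover $\eps$ from $w$ and the moments.

\begin{lemma}[Reconstruction]
\label{lemreconstruction}
There is a finite set $\Psi$ of test functions, depending only on $B$, such that
$$\|\eps\|\lesssim\|w\|+\sum_{\psi\in\Psi}\big(|m_0|+|m_1|\big)\qquad\mbox{on }I.$$
\end{lemma}

\begin{proof}
Consider the operators $P_B:=\Pi-B\Pi\bar B$ and $P_\Theta:=\Pi-\Theta\Pi\bar\Theta$. By \eqref{defw},
\begin{equation}
\label{telescope}
\eps=(1-\Pi)w+P_\Theta\eps+\Theta P_\Theta(\bar\Theta\eps)+\bar G\,\Pi w,
\end{equation}
since the last three terms telescope to $\Pi\eps$. Expanding the products, we also get
\begin{equation}
\label{crofoot}
(1-pB)P_\Theta(1-\bar p\bar B)=(1-pB)\Pi(1-\bar p\bar B)-(B-\bar p)\Pi(\bar B-p)=\lambda P_B.
\end{equation}
The operator $P_B$ is the orthogonal projection onto $\Pi L^2\ominus B\Pi L^2$. A function $f\in\Pi L^2$ lies in $B\Pi L^2$ exactly when $f(z)/z$ vanishes at the zeros of $B$, with multiplicities. By Cauchy's formula, this means that $f$ is orthogonal to $J$ smooth functions. The range of $P_B$ therefore has a smooth orthonormal basis $f_1,\dots,f_J$. By \eqref{crofoot} and \eqref{defF},
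$$P_\Theta g=(1+p\Theta)\sum_{j=1}^J\Big(g\,\Big|\,\frac{f_j}{1-pB}\Big)f_j,\qquad\mbox{hence}\qquad\|P_\Theta g\|\lesssim\sum_{j=1}^J\Big|\Big(g\,\Big|\,\frac{f_j}{1-pB}\Big)\Big|.$$
Since $\Pi(\bar Bf_j)=0$, the function $B\overline{f_j}$ is analytic. So $f_j$ is a linear combination of the two test functions $f_j+B\overline{f_j}$ and $i(f_j-B\overline{f_j})$. Let $\Psi$ consist of these functions. Taking $g=\eps$ and $g=\bar\Theta\eps$, we bound the two middle terms of \eqref{telescope} by the moments $m_0$ and $m_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propbackward}]
By Lemmas \ref{lemaveraging}, \ref{lemmoments} and \ref{lemreconstruction}, every solution of \eqref{window} satisfies $\|\eps(\tau-T)\|_\tau\leq CT^3+o(1)$, with $C$ independent of $T$. Choose $T$ so that $CT^3+1\leq e^{\delta T}$. By \eqref{algebra}, for all sufficiently large $\tau$,
$$\|S(\tau-T,\tau)f\|_{\tau-T}\leq e^{(\gamma+\delta)T}\|f\|_\tau.$$
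Any interval $[t,\tau]\subset[T_0,+\infty)$ splits into intervals of length $T$ on which this bound holds, and one interval of length $O_\delta(1)$, on which we use \eqref{crude} and \eqref{algebra}. Composing these bounds proves the proposition.
\end{proof}

\section{\texorpdfstring{Backward integration from $t=+\infty$}{Backward integration from infinity}}
\label{secbackward}

We now solve \eqref{eqeps} for large times by the contraction principle, and we deduce the two theorems.

\subsection{The final-value problem}

\begin{proposition}[Solutions vanishing at infinity]
\label{propfinal}
Equation \eqref{eqeps} has the following properties.
\begin{enumerate}
\item {\rm(}Existence{\rm).} For $\frac12<s<\frac32$, it has a solution $\eps\in\mathcal C([T_s,+\infty),H^s)$, for some $T_s\geq T_0$, such that $\|\eps(t)\|_t\lesssim\lambda(t)\ell(t)$.
\item {\rm(}Uniqueness{\rm).} Two solutions which are continuous with values in $\W$ and decay exponentially in $\W$ as $t\to+\infty$ coincide for large $t$.
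\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{algebra}, on bounded sets for $\|\cdot\|_t$,
\begin{equation}
\label{lipschitz}
\|\cN(f)-\cN(\tilde f)\|_t\lesssim\big(\|f\|_t+\|\tilde f\|_t\big)\|f-\tilde f\|_t.
\end{equation}

\step{1}{Correction of the forcing} The function $\bar F$ has only negative modes, on which $L$ is invertible. Let $h:=-2K\sqrt Q\,L^{-1}\bar F$. By \eqref{envelope} for $\bar\Theta+e^{-i\vartheta}$, the coefficients of $h$ and $\pa_th$ are $O(\lambda|n|^{-1}e^{-\kappa\lambda|n|})$ for $n\leq-1$. Their $\W$ norms are thus $O(\lambda\ell)$, and their $H^s$ norms are $O(\lambda^{\frac32-s})$ because $s>\frac12$. For $\eps=h+Y$, equation \eqref{eqeps} becomes
\begin{equation}
\label{eqY}
i\pa_tY=\cL Y+g+\cN(h+Y),\qquad g:=(\cL-L)h-i\pa_th,
\end{equation}
and $\|h(t)\|_t+\|g(t)\|_t\lesssim\lambda(t)\ell(t)$.

\step{2}{Existence} Since $s<\frac32$, we can choose $\delta>0$ with $\gamma+\delta<\Lambda$. Then
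\begin{equation}
\label{integral}
\int_t^{+\infty}e^{(\gamma+\delta)(\sigma-t)}\lambda(\sigma)\ell(\sigma)\,d\sigma\lesssim\lambda(t)\ell(t).
\end{equation}
On the Banach space of those $Y\in\mathcal C([T_s,+\infty),H^s)$ for which the norm $\sup_{t\geq T_s}\frac{\|Y(t)\|_t}{\lambda(t)\ell(t)}$ is finite, define
$$\mathcal J(Y)(t):=\int_t^{+\infty}S(t,\sigma)\big[ig+i\cN(h+Y)\big](\sigma)\,d\sigma.$$
By Proposition \ref{propbackward}, \eqref{lipschitz} and \eqref{integral}, the norm of $\mathcal J(0)$ is at most a constant $C_0$ independent of $T_s$. For the same reasons, $\mathcal J$ has Lipschitz constant $O(\sup_{t\geq T_s}\lambda\ell)$ on the closed ball of radius $2C_0$. For large $T_s$ this constant is at most $\frac12$, so $\mathcal J$ is a contraction of the ball. Its fixed point solves \eqref{eqY}, which proves item (1).

\step{3}{Uniqueness} Let $\eps,\tilde\eps$ be solutions which are $O(e^{-2\delta t})$ in $\W$ for some $\delta>0$, and let $d:=\eps-\tilde\eps$. For large $t\leq\tau$,
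$$d(t)=S(t,\tau)d(\tau)+\int_t^\tau S(t,\sigma)\big[i\cN(\eps)-i\cN(\tilde\eps)\big](\sigma)\,d\sigma.$$
We apply Proposition \ref{propbackward} with $s=0$, for which $\gamma=0$ and $\|\cdot\|_t$ is equivalent to $\|\cdot\|_\W$. The first term tends to zero as $\tau\to+\infty$. With $\Delta(t):=\sup_{\sigma\geq t}e^{2\delta\sigma}\|d(\sigma)\|_\W$, the bound \eqref{lipschitz} then gives $\|d(t)\|_\W\lesssim e^{-4\delta t}\Delta(t)$. Hence $\Delta(t)\lesssim e^{-2\delta t}\Delta(t)$, and $\Delta(t)=0$ for large $t$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorems \ref{thmallmass} and \ref{thmmain}}{Proof of the theorems}}

\begin{proof}[Proof of Theorem \ref{thmmain}]
\step{1}{The solution and its uniqueness} For each $s\in(\frac12,\frac32)$, Proposition \ref{propfinal} and \eqref{comoving} give a solution of \eqref{halfwave} for $t\geq T_s$. The Cauchy theory extends it to $\mathcal C(\R,H^s)$. These solutions agree for large $t$ by Proposition \ref{propfinal}, item (2), and therefore for all $t$. They define a single $u\in\bigcap_{r<\frac32}\mathcal C(\R,H^r)$. The same argument proves item (4) of the theorem.

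A function has Fourier support in $-K+N\Z$ exactly when it is fixed by $f\mapsto e^{2i\pi K/N}f(\cdot+\frac{2\pi}N)$. This map commutes with the flow, so $u(t)$ has the required support for all $t\in\R$.

\step{2}{Asymptotics} For $t\geq T_s$, the bounds \eqref{approx} restate $\|\eps(t)\|_t\lesssim\lambda\ell$. On $[0,T_s]$ they hold by continuity. Since $\lambda^{\frac32-s}\ell\to0$, formula \eqref{growth} follows from Lemma \ref{lemprofile}, item (2). Finally, $u(t)$ is bounded in $H^{\frac12}$, the difference $u(t)-U(t)$ tends to zero in $H^1$, and the three conserved functionals are uniformly continuous on bounded subsets of $H^{\frac12}\subset L^4$. Item (3) thus follows from Lemma \ref{lemprofile}, item (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmallmass}]
Apply Theorem \ref{thmmain} with $K=N=1$, $B(z)=z$, $M=M_0$ and $Q=M_0+2$. These values are allowed, because $\sqrt2$, $\sqrt M$, $\sqrt Q$ are the sides of a right triangle. They give $\sin^2\vartheta=\frac{M_0}{M_0+2}$ and $\Lambda=2\sqrt{2M_0}$, so that \eqref{growth} and \eqref{invariants} take the stated form.
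\end{proof}

\end{document}
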